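\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Nef cones of moduli spaces of sheaves on Weierstrass elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

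\begin{abstract}
We study the nef cones of the moduli spaces of stable sheaves with coprime rank and fiber degree on a Weierstrass elliptic surface $X\to\PP^1$ of Kodaira dimension one, for polarizations close to the fiber class. When $X$ has Picard rank two, we compute the nef cone for every rank and every discriminant; this includes all the Hilbert schemes $X^{[n]}$. For arbitrary Picard rank, we compute it for sheaves of rank at least two above an explicit bound on the dimension. The cone has two facets given by consecutive Farey fractions, and one more facet for each section of $X$. We also show that every minimal model of $X^{[n]}$ is one of these moduli spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pi:X\to\PP^1$ be a smooth complex Weierstrass elliptic surface with fiber class $f$, and assume that $e=\chi(\OO_X)\geq 2$. Then $X$ is a K3 surface if $e=2$, and has Kodaira dimension one if $e\geq 3$. In the 1990s, Friedman (in rank two), Bridgeland and Yoshioka found the birational type of a large class of moduli spaces of sheaves on $X$:

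\begin{thm}[\cite{Fr,Br1,Y1}]\label{thm:classical}
Let $v$ be a Chern character whose rank $r>0$ and fiber degree $d=c_1\cdot f$ are coprime, and suppose that
\[
2n:=2rc_2-(r-1)c_1^2-(r^2-1)e\geq 0 .
\]
For polarizations close to $f$, the Gieseker stable sheaves of class $v$ are the torsion-free sheaves of class $v$ whose restriction to a general fiber is stable. They have a fine moduli space $M(v)$. It is a smooth irreducible projective variety of dimension $2n$, birational to $X^{[n]}$.
\end{thm}

The space $M(v)$ is a point if $n=0$ and a copy of $X$ if $n=1$, so we assume $n\geq2$ throughout. To pass from the birational type of $M(v)$ to its projective geometry, one has to answer the following:

\begin{que}\label{que:main}
Which divisors on $M(v)$ are nef?
\end{que}

Bayer and Macr\`i \cite{BM1} showed that a Bridgeland stability condition gives a nef divisor on any family of semistable objects. Their construction has led to descriptions of nef cones of moduli spaces on K3 surfaces \cite{BM2}, abelian surfaces \cite{Y2} and $\PP^2$ \cite{CH1,LZ}. For Hilbert schemes there are also results on Hirzebruch and del Pezzo surfaces \cite{BC,BHL} and on Enriques surfaces \cite{Nu}.

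The work closest to ours is that of Kopper \cite{Ko}, who treated the Hilbert schemes of a general rational elliptic surface. In positive Kodaira dimension, Bolognese et al.\ \cite{BHL} and Coskun--Huizenga \cite{CH2} constructed extremal nef divisors when the number of points or the discriminant is large, and computed the nef cone on certain surfaces of Picard rank one. To our knowledge, Question \ref{que:main} has not been answered for $e\geq3$. There the surface carries curves of self-intersection $-e\leq-3$, possibly infinitely many, and the lattice-theoretic classification of walls used on K3 surfaces is not available.

Our answer involves two pieces of data. The first is an interval. The fractions with denominator at most $n$ cut $(0,\tfrac12)$ into open intervals, which we call \emph{Farey intervals}. Let $a$ be the integer with $0\leq a<r$ and $ad\equiv-1 \pmod r$. We write
\[
J(v)=\Bigl(\frac{p_1}{q_1},\frac{p_2}{q_2}\Bigr),
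\]
with both fractions in lowest terms, for the Farey interval which, for all small $\epsilon>0$, contains
\[
\frac ar+\epsilon\quad\text{if }\ \frac ar<\frac12,
\qquad\qquad
1-\frac ar-\epsilon\quad\text{if }\ \frac ar\geq\frac12 .
\]
The second is the covering radius $\varrho$ of the Mordell--Weil lattice of $X$. It is zero when $X$ has Picard rank two, which is the case for a very general $X$ \cite{Cox}.

In Section \ref{sec:divisors} we attach a determinant class $D(L,m)\in N^1(M(v))$ to each $L\in N^1(X)$ and $m\in\RR$. On $X^{[n]}$ it is $L^{[n]}-m\delta$, where $L^{[n]}$ is the divisor class induced by $L$ and $2\delta$ is the locus of non-reduced subschemes. The main theorem reads as follows.

\begin{thm}\label{thm:main-1}
The map $D:N^1(X)\oplus\RR\to N^1(M(v))$ is an isomorphism. Suppose that
\begin{equation}\label{eq:hyp}
2q_1\varrho^2\leq p_1(n+e).
\end{equation}
Then $D(L,m)$ is nef if and only if
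\begin{equation}\label{eq:cone}
\begin{gathered}
p_1\,L\cdot f\leq q_1m,\qquad p_2\,L\cdot f\geq q_2m,\\
L\cdot P\geq(n-1)m\quad\text{for every section $P$ of $\pi$.}
\end{gathered}
\end{equation}
Condition \eqref{eq:hyp} holds in each of the following cases:
\begin{itemize}
\item $X$ has Picard rank two, and $v$ is arbitrary;
\item $X$ is arbitrary, $n>r\geq2$ and $n+e\geq2(r+1)\varrho^2$.
\end{itemize}
\end{thm}

In the second case no knowledge of $\Nef(X)$ is needed, since multisections of $\pi$ impose no further conditions. The cone is then governed by the Voronoi decomposition of the Mordell--Weil lattice, and the Mordell--Weil group acts on it with a rational polyhedral fundamental domain (Corollary \ref{cor:cone}).

When the Mordell--Weil group is infinite, \eqref{eq:hyp} fails for $X^{[n]}$ itself, and it may fail for finitely many $n$ in each rank $r\geq 2$. In these cases we show that \eqref{eq:cone} is necessary, and that it is sufficient for $m>0$ after adding a large multiple of $f$ to $L$. We do not determine the whole cone. This is still enough for a second theorem, a counterpart in Kodaira dimension one of the description of birational models in \cite{BM2}.

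\begin{thm}\label{thm:main-2}
Let $e\geq3$, and let $X$ have any Picard rank. Every minimal model of $X^{[n]}$ is isomorphic to some $M(v)$, and in particular is smooth. Taken together with their birational maps from $X^{[n]}$, and up to birational automorphisms of $X^{[n]}$, the minimal models are exhausted by one model for each Farey interval.
\end{thm}

The proof of Theorem \ref{thm:main-1} has three steps. First, a relative Fourier--Mukai transform turns the sheaves in $M(v)$ into sheaves of Chern character $(1,0,-n)$, which may have torsion along fibers. The interval $J(v)$ records which torsion is allowed. Stability notions of this kind, their walls, and their behavior under Fourier--Mukai transforms have been studied by Yoshioka \cite{Y1,Y3}. We include a direct treatment of the case we need and claim no novelty for this step.

Second, each inequality in \eqref{eq:cone} comes from an explicit rational curve on $M(v)$.

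Third, we show that the inequalities force all these rank one sheaves to be Bridgeland semistable, so that the corresponding divisor is nef. We exclude destabilizing objects of higher rank by a size estimate of the type used in \cite{ABCH,BHL,CH2}. Testing a destabilizing object against its slope filtration goes back to Bertram's lemma \cite{ABCH}; see \cite{AM,Ma} for its use with line bundles. The point here is that the inequalities for the sections already imply the size estimate, as well as the required inequality for every other curve.

\subsection*{Outline of the article}
Section \ref{sec:prelim} collects facts on elliptic surfaces and stability conditions. Section \ref{sec:rankone} carries out the reduction to rank one. Section \ref{sec:divisors} defines the classes $D(L,m)$ and constructs the curves. Section \ref{sec:criterion} contains the stability criterion. Theorem \ref{thm:main-1} is proved in Section \ref{sec:answer}, and Theorem \ref{thm:main-2} in Section \ref{sec:minimal}.

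\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $N^1$ for the real N\'eron--Severi space and $D^b(X)$ for the bounded derived category of coherent sheaves. For $y\in\PP^1$ and $E\in D^b(X)$, the derived restriction of $E$ to the fiber $X_y$ is denoted by $E_y$.

\subsection{Weierstrass elliptic surfaces}\label{ss:surface}
Our assumption on $\pi$ means that $X$ is a smooth projective surface, that all fibers are integral curves of arithmetic genus one, and that there is a section $\Theta$. We have $H^1(\OO_X)=0$ and $K_X=(e-2)f$. Every section $P$ satisfies $P^2=-e$.

The Mordell--Weil lattice is $f^\perp/\ZZ f$, where $f^\perp\subset\mathrm{NS}(X)$, with the negative of the intersection form. It is positive definite. The map $P\mapsto P-\Theta$ identifies the group of sections with this lattice \cite{Sh}. In particular, $f$ and the sections span $N^1(X)$. By the definition of the covering radius, for every $\lambda\in N^1(X)$ with $x=\lambda\cdot f>0$ there is a section $P$ such that
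\begin{equation}\label{eq:covering}
(\lambda/x-P)^2\geq-\varrho^2 .
\end{equation}

\begin{lem}\label{lem:curves}
Let $C$ be an effective divisor with $k=C\cdot f>0$. Let $\lambda\in N^1(X)$ have $x=\lambda\cdot f>0$, and write $\lambda^2=2xu$. Then $C^2\geq-ek^2$ and
\[
\lambda\cdot C\ \geq\ ku+\frac{x}{2k}\,C^2\ \geq\ k\Bigl(u-\frac{ex}2\Bigr).
\]
\end{lem}

\begin{proof}
Let $\Gamma_i$ be the horizontal components of $C$, with multiplicities $m_i$, and put $k_i=\Gamma_i\cdot f$. Adjunction gives $\Gamma_i^2\geq-2-(e-2)k_i\geq-ek_i$. The other components are fibers, so
\[
C^2\geq-e\sum m_i^2k_i\geq-ek^2 .
\]
The class $\lambda/x-C/k$ is orthogonal to $f$, so its square is at most zero. Expanding the square gives the first bound for $\lambda\cdot C$, and the second follows.
\end{proof}

\subsection{Vertical sheaves}\label{ss:vertical}
A sheaf $F$ is \emph{vertical} if it is supported on finitely many fibers. Then $\ch(F)=(0,b(F)f,\chi(F))$ for an integer $b(F)\geq0$. The slope of $F$ is $\chi(F)/b(F)\in(-\infty,\infty]$. A stable vertical sheaf is simple, so it is scheme-theoretically supported on one fiber.

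Suppose that a finite subscheme $W\subset X$ meets every fiber in length at most $l$. Then every vertical quotient of $I_W$ has slope at least $-l$. Indeed, it suffices to consider stable quotients of finite slope, and such a quotient is the ideal sheaf of $W\cap X_y$ in some fiber $X_y$.

\subsection{Autoequivalences}\label{ss:FM}
A semistable sheaf $F$ on $X_y$ has a phase $\phi\in(0,1]$, defined by requiring that $-\chi(F)+i\,b(F)$ have argument $\pi\phi$. The phase of $F[j]$ is $\phi+j$. For an interval $I$, let $\Pc_y(I)\subset D^b(X_y)$ be the extension closure of the semistable objects with phase in $I$.

The relative Poincar\'e sheaf defines an autoequivalence of $D^b(X)$. It commutes with derived restriction to fibers, and acts on rank and fiber degree by $(r,d)\mapsto(d,-r)$; see \cite{Br1} and \cite[Chapter 6]{BBH}. Let $G$ be the group generated by this functor, shifts, and tensor products with line bundles. Then $G$ surjects onto $\mathrm{SL}_2(\ZZ)$.

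On every fiber, an element of $G$ preserves stability and semistability. It acts on phases by an increasing bijection of $\RR$ which lifts the action of its matrix and does not depend on the fiber; see \cite[Section 4]{BK}. The derived dual also commutes with restriction to fibers. On a fiber it preserves stability and semistability, and sends the phase $\phi$ to $1-\phi$.

\subsection{Bridgeland stability conditions}\label{ss:Bridgeland}
Let $\lambda$ and $H$ be rational divisor classes, with $H$ ample and $\lambda^2>2n$. Put $R=\sqrt{\lambda^2-2n}$ and
\[
\deg E=\frac{H\cdot(c_1(E)+\rk(E)\lambda)}{\sqrt{H^2}},
\qquad
Z_\lambda(E)=\ch_2(E)+\lambda\cdot c_1(E)+n\rk(E).
\]
Let $\mu=\deg/\rk$. Let $\Ac$ be the category of complexes $E$ with cohomology in degrees $-1$ and $0$ such that
\begin{itemize}
\item $H^{-1}(E)$ is torsion-free, and its Harder--Narasimhan (HN) factors have $\mu\leq0$;
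\item the HN factors of $H^0(E)$ modulo torsion have $\mu>0$.
\end{itemize}
Then $\sigma=(-Z_\lambda+i\deg,\Ac)$ is a Bridgeland stability condition. Indeed, after multiplying the imaginary part by $R$, it is the standard one with central charge $-\int\exp(-B-i\omega)\ch$, for $B=-\lambda$ and $\omega=RH/\sqrt{H^2}$; see \cite{Br2,AB} and \cite[Section 6]{MS}.

For a $\mu$-semistable torsion-free sheaf $F$, the Bogomolov inequality and the Hodge index theorem give
\begin{equation}\label{eq:BG}
Z_\lambda(F)\leq\frac{\rk F}{2}\bigl(\mu(F)^2-R^2\bigr).
\end{equation}

Since $Z_\lambda$ vanishes on $(1,0,-n)$, the Positivity Lemma takes the following form.

\begin{prop}[{\cite[Lemma 3.3]{BM1}}]\label{prop:positivity}
Let $C$ be a smooth projective curve. Let $\Ec\in D^b(X\times C)$ be a family of $\sigma$-semistable objects of $\Ac$ with Chern character $(1,0,-n)$. Then $Z_\lambda(R\pr_{X*}\Ec)\leq0$.
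\end{prop}

\section{Reduction to sheaves of rank one}\label{sec:rankone}

\begin{defn}\label{def:adm}
Let $0<t<\tfrac12$. A sheaf $E$ on $X$ with $\ch(E)=(1,0,-n)$ is \emph{$t$-admissible} if its torsion subsheaf is vertical and
\begin{itemize}
\item[(i)] every nonzero vertical subsheaf of $E$ has slope less than $-1/t$;
\item[(ii)] every nonzero vertical quotient of $E$ has slope greater than $-1/t$.
\end{itemize}
\end{defn}

Both conditions can be tested on stable sheaves. They therefore amount to bounds on the largest HN slope of $H^{-1}(E_y)$ and on the smallest HN slope of $H^0(E_y)$, for all $y$. Only finitely many fibers matter, because $E_y$ is a line bundle of degree zero for general $y$.

Let $T$ be the torsion subsheaf of a $t$-admissible sheaf $E$. Then
\begin{equation}\label{eq:ET}
E/T\cong I_W(-b(T)f),\qquad -\chi(T)=n-\operatorname{length}(W)\leq n,
\end{equation}
for a finite subscheme $W$.

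\begin{lem}\label{lem:Farey}
Let $J$ be a Farey interval. A sheaf which is $t$-admissible for one $t\in J$ is $t$-admissible for all $t\in J$.
\end{lem}

\begin{proof}
By (i), every HN factor of $T$ has $\chi<0$. By \eqref{eq:ET}, each of them therefore has slope $-q/p$ with $1\leq q\leq n$. The condition $p/q<t$ does not depend on $t\in J$.

Let $Q$ be a vertical quotient of $E$ with $\chi(Q)<0$, and let $E'$ be the kernel. The torsion of $E'$ has $\chi\leq0$ by (i). Modulo torsion, $E'$ is an ideal sheaf of points twisted by a multiple of $f$. Hence $\ch_2(E')\leq0$, which means $-\chi(Q)\leq n$. So $Q$ also has slope $-q/p$ with $1\leq q\leq n$, and the condition $p/q>t$ does not depend on $t\in J$.
\end{proof}

We call such sheaves \emph{$J$-admissible}.

\begin{prop}\label{prop:reduction}
There is a functor $\Psi$, either in $G$ or the composite of an element of $G$ with the derived dual, which maps the sheaves in $M(v)$ bijectively onto the $J(v)$-admissible sheaves.
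\end{prop}

\begin{proof}
An object $E\in D^b(X)$ is a sheaf flat over $\PP^1$ if and only if $E_y\in\Pc_y((0,1])$ for all $y$. Such a sheaf is torsion-free if its general restriction is. So $M(v)$ consists of the objects $E$ of class $v$ with $E_y\in\Pc_y((0,1])$ for all $y$ and $E_y$ stable for general $y$.

Put $a'=a$ if $a/r<\tfrac12$, and $a'=a-r$ otherwise. Choose $\alpha\in\ZZ$ with $\alpha r-a'd=1$, and choose $\Psi_0\in G$ with matrix
\[
\begin{pmatrix}\alpha&-a'\\-d&r\end{pmatrix}.
\]
This matrix sends $(r,d)$ to $(1,0)$. After composing with a shift and with a twist by a line bundle of fiber degree zero, we may assume the following for $E\in M(v)$: the general restriction of $\Psi_0E$ is a line bundle, and $c_1(\Psi_0E)=0$. Since $\chi(E,E)=e-2n$ is preserved, $\ch(\Psi_0E)=(1,0,-n)$.

The functor $\Psi_0$ sends the interval of phases $(0,1]$ to an interval $(\theta_0,\theta_0+1]$ containing $\tfrac12$ in its interior. It sends the class $(0,1)$ of a point to $(-a',r)$, so $\tan\pi\theta_0=a'/r$. There are two cases.
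\begin{itemize}
\item If $a/r<\tfrac12$, put $\Psi=\Psi_0$, $I=(\theta_0,\theta_0+1]$ and $t_0=a/r$.
\item If $a/r\geq\tfrac12$, put $\Psi=(\Psi_0(-))^\vee$, $I=[-\theta_0,1-\theta_0)$ and $t_0=1-a/r$.
\end{itemize}
In both cases, $\Psi$ identifies $M(v)$ with the set of objects $E$ of class $(1,0,-n)$ such that $E_y\in\Pc_y(I)$ for all $y$ and $E_y$ is a line bundle for general $y$.

Let $E$ be such an object. Each $E_y$ has cohomology only in degrees $-1$ and $0$. By Nakayama's lemma, $H^j(E)=0$ for $j>0$. The sheaves $H^j(E)$ with $j<0$ are vertical. If one of them were nonzero, the lowest one would give $H^{j-1}(E_y)\neq0$ for some $y$, which is impossible. Thus $E$ is a sheaf, and its torsion is vertical.

For a sheaf of class $(1,0,-n)$ with vertical torsion, consider the condition that $E_y\in\Pc_y(I)$ for all $y$. In the first case it says that (i) and (ii) hold for all $t$ slightly greater than $t_0$. In the second case it says that they hold for all $t$ slightly less than $t_0$. By Lemma \ref{lem:Farey}, this is $J(v)$-admissibility.
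\end{proof}

The functor $\Psi$ and its inverse apply to families. Hence $M(v)$ is a fine moduli space of $J(v)$-admissible sheaves. We denote it by $M_J$, where $J=J(v)$, and we let $\Ec$ be a universal admissible sheaf on $X\times M_J$.

Every Farey interval occurs. Given $J$, choose a reduced fraction $a/r\in J$ and an integer $d$ with $ad\equiv-1\pmod r$, and let $v$ be the preimage of $(1,0,-n)$ under $\Psi_0$. For $r=1$ we get $J=(0,\tfrac1n)$ and $M_J=X^{[n]}$.

\section{Divisors and curves on the moduli space}\label{sec:divisors}

Fix a Farey interval $J=(p_1/q_1,p_2/q_2)$. For $L\in N^1(X)$ and $m\in\RR$, consider the linear function
\[
Z_{L,m}(F)=L\cdot c_1(F)+m\bigl(\chi(F)-(e-n)\rk F\bigr).
\]
It vanishes on $(1,0,-n)$. By Riemann--Roch,
\begin{equation}\label{eq:ZL}
Z_{L,1}=Z_\lambda\qquad\text{for }\lambda=L-\tfrac12K_X .
\end{equation}
Write $Z_{L,m}(F)=\chi(F\otimes w)$ with $w$ in the real numerical Grothendieck group of $X$, and define
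\[
D(L,m)=-c_1\bigl(R\pr_{M*}(\Ec\otimes\pr_X^*w)\bigr)\in N^1(M_J).
\]
The class in parentheses has rank zero. So for a smooth projective curve $C\to M_J$, with induced family $\Ec_C$, Riemann--Roch on $C$ gives
\begin{equation}\label{eq:degree}
D(L,m)\cdot C=-Z_{L,m}(R\pr_{X*}\Ec_C).
\end{equation}
This does not change if $\Ec_C$ is twisted by a line bundle from $C$. For the universal ideal sheaf on $X^{[n]}$, it gives $D(L,m)=L^{[n]}-m\delta$.

\begin{prop}\label{prop:curves}
There are rational curves $\ell_1$, $\ell_2$ in $M_J$, and a rational curve $\ell_P$ for each section $P$, such that
\begin{gather*}
D(L,m)\cdot\ell_1=q_1m-p_1\,L\cdot f,\qquad
D(L,m)\cdot\ell_2=p_2\,L\cdot f-q_2m,\\
D(L,m)\cdot\ell_P=L\cdot P-(n-1)m .
\end{gather*}
In particular, every nef class $D(L,m)$ satisfies \eqref{eq:cone}.
\end{prop}

\begin{proof}
Suppose that a family of admissible sheaves over $\ell=\PP^1$ fits into an exact sequence
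\[
0\to S\boxtimes\OO\to\Ec_\ell\to Q\boxtimes\OO(-1)\to0 .
\]
Then \eqref{eq:degree} gives
\begin{equation}\label{eq:line}
D(L,m)\cdot\ell=-Z_{L,m}(S)=Z_{L,m}(Q).
\end{equation}

\textbf{The curve $\ell_P$.} Let $W$ move in a pencil of degree $n$ on $P\cong\PP^1$. It meets each fiber in length at most one, so $I_W$ is admissible by \ref{ss:vertical}. Apply \eqref{eq:line} with $S=\OO_X(-P)$ and $Q=\OO_P(-n)$.

For the other two curves, let $p/q$ be a nonzero endpoint of $J$, so that $2\leq q\leq n$. Let $F$ be a stable bundle of rank $p$ and degree $-q$ on a smooth fiber. Let $W$ consist of $n-q$ points on distinct other fibers, and put $E'=I_W(-pf)$. Then
\[
\ch(E')+\ch(F)=(1,0,-n),\qquad Z_{L,m}(F)=p\,L\cdot f-qm .
\]
Both $\Ext^1(E',F)\cong H^1(F)$ and $\Ext^1(F,E')\cong H^1(F)^*$ have dimension $q\geq2$. Every vertical quotient of $E'$ has slope at least $-1$, and $-1>-q/p$.

\textbf{The curve $\ell_2$.} Take $p/q=p_2/q_2$ and a non-split extension
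\[
0\to E'\to E\to F\to0 .
\]
The torsion of $E$ embeds in $F$ as a proper subsheaf, so its nonzero subsheaves have slope less than $-q/p$. A vertical quotient of $E$ is an extension of a quotient of $F$ by a quotient of $E'$, so it has slope at least $-q/p$. Hence $E$ is $t$-admissible for $t$ slightly less than $p/q$. Let $\ell_2$ be a line of such extensions, and apply \eqref{eq:line} with $Q=F$.

\textbf{The curve $\ell_1$.} If $p_1/q_1=0/1$, then $M_J=X^{[n]}$. We take the fiber of the Hilbert--Chow morphism over a general point of the diagonal, on which $\delta$ has degree $-1$.

Otherwise take $p/q=p_1/q_1$ and a non-split extension
\[
0\to F\to E\to E'\to0 .
\]
Vertical subsheaves of $E$ lie in $F$, so they have slope at most $-q/p$. Suppose that $Q'$ is a stable vertical quotient of $E$ of slope at most $-q/p$. It is not a quotient of $E'$, so the map $F\to Q'$ is nonzero. By stability this map is an isomorphism, and the extension splits, a contradiction. Hence $E$ is $t$-admissible for $t$ slightly greater than $p/q$. Let $\ell_1$ be a line of such extensions, and apply \eqref{eq:line} with $S=F$.
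\end{proof}

\section{A criterion for stability of admissible sheaves}\label{sec:criterion}

In this section $L$ is a rational divisor class, and we write
\[
\lambda=L-\tfrac12K_X,\qquad x=L\cdot f=\lambda\cdot f,\qquad \lambda^2=2xu .
\]

\begin{thm}\label{thm:criterion}
Suppose that $1/x\in J$, that $L\cdot P\geq n-1$ for every section $P$, and that
\begin{equation}\label{eq:ubound}
u\geq\frac{3n}{4}+\frac{e(2x-3)}{4}.
\end{equation}
Then $\lambda^2>2n$, and there is an ample class $H$ such that every $J$-admissible sheaf is a $\sigma$-semistable object of $\Ac$, in the notation of \ref{ss:Bridgeland}. Consequently $D(L,1)$ is nef on $M_J$.
\end{thm}

The hypotheses give $x>2$, and so $\lambda^2=2xu>3n$. The condition on the sections reads
\begin{equation}\label{eq:sections}
\lambda\cdot P\geq n-\frac e2 .
\end{equation}
We first prove two lemmas under these hypotheses.

\begin{lem}\label{lem:allcurves}
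If $C$ is an effective divisor with $0<C\cdot f<x$, then $\lambda\cdot C-\tfrac12C^2\geq n$.
\end{lem}

\begin{proof}
Put $k=C\cdot f$. If $k=1$, then $C\equiv P+jf$ for a section $P$ and some $j\geq0$. By \eqref{eq:sections},
\[
\lambda\cdot C-\tfrac12C^2=\lambda\cdot P+\tfrac e2+j(x-1)\geq n .
\]
If $k\geq2$, then Lemma \ref{lem:curves} and $k<x$ give
\[
\lambda\cdot C-\tfrac12C^2\geq ku+\frac{x-k}{2k}\,C^2\geq k\Bigl(u-\frac{e(x-k)}2\Bigr).
\]
By \eqref{eq:ubound}, the last bracket is at least $u-e(x-2)/2\geq(3n+e)/4$. So the right-hand side exceeds $n$.
\end{proof}

\begin{lem}\label{lem:H}
There is a rational ample class $H$ with $H\cdot\lambda\leq3R\sqrt{H^2}$.
\end{lem}

\begin{proof}
Put $u'=9(u-n/x)$ and $H=\lambda+(u'-u)f$. Then
\[
H\cdot f=x,\qquad H^2=2xu',\qquad H\cdot\lambda=x(u+u').
\]
Since $8u\geq6n>9n/x$, we have $u'>u$. By \eqref{eq:ubound} and $x>2$, we also have $u'>\tfrac94e(2x-3)>\tfrac12ex$. Lemma \ref{lem:curves}, applied to $H$, shows that $H$ is positive on all horizontal curves. Hence $H$ is ample by the Nakai--Moishezon criterion. Finally,
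\[
\frac{(H\cdot\lambda)^2}{H^2}=\frac{x(u+u')^2}{2u'}\leq2xu'=9(2xu-2n)=9R^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Take $H$ as in Lemma \ref{lem:H}. Let $E$ be $J$-admissible, with torsion subsheaf $T$. By the choice of $H$,
\begin{equation}\label{eq:3R}
\deg E\leq3R .
\end{equation}
A vertical sheaf $F$ has $Z_\lambda(F)=\chi(F)+x\,b(F)$. Since $E$ is $(1/x)$-admissible, $Z_\lambda\leq0$ on vertical subsheaves of $E$, and $Z_\lambda\geq0$ on vertical quotients of $E$.

\textbf{Step 1: $E$ lies in $\Ac$.} Put $b=b(T)$. From $Z_\lambda(T)\leq0$ and \eqref{eq:ET} we get $bx\leq n$. Thus
\[
(\lambda-bf)^2=\lambda^2-2bx\geq R^2,\qquad(\lambda-bf)\cdot f>0 .
\]
So $\lambda-bf$ lies in the positive cone, and the Hodge index theorem gives
\begin{equation}\label{eq:degET}
\deg(E/T)\geq R>0 .
\end{equation}
Hence $E\in\Ac$. As $Z_\lambda(E)=0$, its phase is $\tfrac12$.

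Suppose that $E$ is not $\sigma$-semistable. Its HN filtration gives an exact sequence
\[
0\to A\to E\to Q\to0
\]
in $\Ac$, where $A\neq0$ has all its HN phases greater than $\tfrac12$, and $Q$ has all its HN phases at most $\tfrac12$. Thus $Z_\lambda>0$ on nonzero quotients of $A$ in $\Ac$, and $Z_\lambda\leq0$ on subobjects of $Q$ in $\Ac$. The object $A$ is a sheaf. With $K=H^{-1}(Q)$, we have an exact sequence of sheaves
\[
0\to K\to A\to E\to H^0(Q)\to0 .
\]

\textbf{Step 2: $K=0$.} Suppose not. Then $K$ and $A$ have positive rank.

Let $A'$ be the last $\mu$-HN factor of $A$ modulo torsion. It is a quotient of $A$ in $\Ac$, so $Z_\lambda(A')>0$. Since $\mu(A')>0$, the inequality \eqref{eq:BG} gives $\mu(A')>R$. Therefore $\deg A>R\rk A$.

Let $K'$ be the first $\mu$-HN factor of $K$. Then $K'[1]\subset K[1]\subset Q$ in $\Ac$, so $Z_\lambda(K')\geq0$. Since $\mu(K')\leq0$, the inequality \eqref{eq:BG} gives $\mu(K')\leq-R$. Therefore $\deg K\leq-R\rk K$.

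It follows that
\[
\deg E>R(\rk A+\rk K)+\deg H^0(Q).
\]
If $H^0(Q)$ has rank zero, then $\rk A=\rk K+1\geq2$ and $\deg H^0(Q)\geq0$. If $H^0(Q)$ has rank one, then the image of $A$ lies in $T$, and $\deg H^0(Q)\geq R$ by \eqref{eq:degET}. In both cases $\deg E>3R$, contradicting \eqref{eq:3R}.

\textbf{Step 3: no subsheaf destabilizes $E$.} Now $A$ is a subsheaf of $E$ with $Z_\lambda(A)>0$ and $Z_\lambda(E/A)<0$. Hence neither $A$ nor $E/A$ is vertical. So $A$ has rank one, and its image in $E/T\subset\OO_X(-bf)$ is of the form
\[
A'\cong I_{W'}(-C),
\]
where $W'$ is finite and $C$ is effective with $C\cdot f>0$.

The sheaf $A'$ is the quotient of $A$ by its torsion, so it is a quotient of $A$ in $\Ac$. Therefore
\begin{equation}\label{eq:contra}
0<Z_\lambda(A')\leq n+\tfrac12C^2-\lambda\cdot C .
\end{equation}
This says that $(\lambda-C)^2>R^2$. Since also $H\cdot(\lambda-C)>0$, the class $\lambda-C$ lies in the positive cone. Hence $(\lambda-C)\cdot f>0$, that is, $C\cdot f<x$. Now \eqref{eq:contra} contradicts Lemma \ref{lem:allcurves}.

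Thus $E$ is $\sigma$-semistable. The nefness of $D(L,1)$ follows from Proposition \ref{prop:positivity}, \eqref{eq:ZL} and \eqref{eq:degree}.
\end{proof}

\begin{cor}\label{cor:addfibers}
Let $L\in N^1(X)$ satisfy $1/(L\cdot f)\in J$. For $c\gg0$, the class $D(L',1)$ is nef for all $L'$ in a neighborhood of $L+cf$. In particular, $D(f,0)$ is nef.
\end{cor}

\begin{proof}
Adding $cf$ to $L$ fixes $x$ and increases $u$ by $c$. By Lemma \ref{lem:curves}, $\lambda\cdot P\geq u-ex/2$ for every section $P$. So for $c\gg0$, Theorem \ref{thm:criterion} applies to all rational classes near $L+cf$. Both claims follow because the nef cone is closed.
\end{proof}

\section{Answer to the question}\label{sec:answer}

\begin{lem}\label{lem:Picard}
We have $K_{M_J}\equiv(e-2)D(f,0)$. There is a birational map $X^{[n]}\dashrightarrow M_J$ which is an isomorphism in codimension one and takes $L^{[n]}-m\delta$ to $D(L,m)$. In particular, $D:N^1(X)\oplus\RR\to N^1(M_J)$ is an isomorphism.
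\end{lem}

\begin{proof}
For $E\in M(v)$, the sheaf $\pi_*\mathcal{E}nd(E)$ is a torsion-free algebra of rank one, so it equals $\OO_{\PP^1}$. Hence $\Hom(E,E\otimes K_X)=H^0(K_X)$, and the trace $\Ext^2(E,E)\to H^2(\OO_X)$ is an isomorphism. Since $\Psi$ preserves relative Ext sheaves, $R\pr_{M*}(\Ec^\vee\otimes\Ec)$ has the tangent bundle of $M_J$ in degree one, and trivial bundles in degrees zero and two.

The class $\ch(\Ec^\vee\otimes\Ec)$ has no terms of odd codimension, and $c_1(\Ec)$ is pulled back from $M_J$. So Grothendieck--Riemann--Roch gives
\[
K_{M_J}\equiv-\pr_{M*}\bigl(\ch_2(\Ec)\cdot K_X\bigr)=D(K_X,0)=(e-2)D(f,0).
\]
By Corollary \ref{cor:addfibers}, $K_{M_J}$ is nef. This applies in particular to $X^{[n]}$.

Let $U\subset X^{[n]}$ be the open set of subschemes meeting every fiber in length at most two. Its complement has codimension at least two. By \ref{ss:vertical}, the ideal sheaves parametrized by $U$ are $J$-admissible. The resulting injective morphism $U\to M_J$ is birational, since $M_J$ is irreducible of dimension $2n$. A birational map between minimal models is an isomorphism in codimension one \cite[Theorem 3.52]{KM}.

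Over $U$ the two universal families agree up to a line bundle from $U$, so the determinant classes correspond. Finally, $N^1(X^{[n]})=N^1(X)\oplus\RR\delta$ by \cite{Fo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-1}]
Let $J=J(v)$. The first assertion is contained in Lemma \ref{lem:Picard}. Let $\mathcal C$ be the closed convex cone defined by \eqref{eq:cone}. By Proposition \ref{prop:curves} it contains $\Nef(M_J)$, so it has nonempty interior. It suffices to show that a rational point $(L,m)$ of this interior is nef.

The first two inequalities of \eqref{eq:cone} are strict at such a point, and they imply $m>0$. After rescaling we have $m=1$, $1/x\in J$ and \eqref{eq:sections}. By \eqref{eq:hyp}, either $\varrho=0$, or $p_1>0$ and $x<q_1/p_1$. In both cases
\[
2x\varrho^2\leq n+e .
\]
Choose a section $P$ as in \eqref{eq:covering}. Expanding the square and using \eqref{eq:sections}, we get
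\[
u\ \geq\ \lambda\cdot P+\frac{ex}2-\frac{x\varrho^2}2
\ \geq\ n+\frac{e(x-1)}2-\frac{n+e}4
\ =\ \frac{3n}4+\frac{e(2x-3)}4 .
\]
This is \eqref{eq:ubound}, so $D(L,1)$ is nef by Theorem \ref{thm:criterion}.

It remains to check \eqref{eq:hyp} in the two cases listed. If $X$ has Picard rank two, then $\varrho=0$. If $n>r\geq2$, then $a/r$ and $1-a/r$ are at least $1/r$, and $1/(r+1)$ has denominator at most $n$. Hence $p_1/q_1\geq1/(r+1)$, and \eqref{eq:hyp} follows from $n+e\geq2(r+1)\varrho^2$.
\end{proof}

\begin{exa}
Suppose that $X$ has Picard rank two. For every $n\geq2$, the nef cone of $X^{[n]}$ is spanned by
\[
f^{[n]},\qquad(\Theta+ef)^{[n]},\qquad\bigl(n\Theta+(ne+n-1)f\bigr)^{[n]}-\delta .
\]
For Friedman's moduli spaces, where $r=2$ and $d$ is odd, we have $J=(\tfrac{k}{2k+1},\tfrac12)$ with $k=\lfloor(n-1)/2\rfloor$. The nef cone is given by
\[
k\,L\cdot f\leq(2k+1)m,\qquad L\cdot f\geq2m,\qquad L\cdot\Theta\geq(n-1)m .
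\]
\end{exa}

\begin{cor}\label{cor:cone}
Assume \eqref{eq:hyp}. The Mordell--Weil group of $X$ acts on $M(v)$, and its action on $\Nef(M(v))$ has a rational polyhedral fundamental domain. Every section of $\pi$ defines a facet of $\Nef(M(v))$.
\end{cor}

\begin{proof}
Translation by a section is an automorphism $\tau$ of $X$ which preserves admissibility. It therefore acts on $M_J$, and it permutes the classes $D(L,m)$ through its action on $L$. These translations permute the sections simply transitively. Put
\[
\Pi=\{(L,m)\in\mathcal C:\ L\cdot\Theta\leq L\cdot P\text{ for every section }P\}.
\]
Suppose that $x=L\cdot f>0$. Let $\xi$ and $\eta$ be the images of $L/x-\Theta$ and $P-\Theta$ in the real Mordell--Weil space. Then
\[
L\cdot P-L\cdot\Theta=\tfrac x2\bigl(|\xi-\eta|^2-|\xi|^2\bigr).
\]
So the new condition says that $\xi$ lies in the Voronoi cell of the origin, which is a rational polytope. If $x=0$, then \eqref{eq:cone} forces $m=0$ and $L\in\RR_{\geq0}f$.

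Hence $\Pi$ is rational polyhedral, and its translates cover $\mathcal C$ and have disjoint interiors. When $\xi$ is in the interior of the Voronoi cell, only the section $\Theta$ can give equality in \eqref{eq:cone}. So $\Theta$ defines a facet, and by translation so does every section.
\end{proof}

\section{Minimal models and proof of Theorem \ref{thm:main-2}}\label{sec:minimal}

By a minimal model of $X^{[n]}$ we mean a projective $\mathbb{Q}$-factorial terminal variety which is birational to $X^{[n]}$ and has nef canonical class. By Lemma \ref{lem:Picard} and Corollary \ref{cor:addfibers}, each $M_J$ is one.

\begin{proof}[Proof of Theorem \ref{thm:main-2}]
Let $X^{[n]}\dashrightarrow M'$ be a birational map to a minimal model. It is an isomorphism in codimension one \cite[Theorem 3.52]{KM}. So the ample cone of $M'$ becomes an open subcone of the movable cone of $X^{[n]}$.

A movable class is nonnegative on any family of curves that covers a divisor. The Hilbert--Chow curves cover the non-reduced locus, and $L^{[n]}-m\delta$ has degree $m$ on them. Next, let two points move in a pencil of degree two on a smooth fiber, and keep $n-2$ general points fixed. These curves cover the divisor of subschemes with two points on one fiber. By \eqref{eq:line}, with $Q$ a line bundle of degree $-2$ on that fiber, $L^{[n]}-m\delta$ has degree $L\cdot f-2m$ on them. Hence every movable class satisfies $L\cdot f\geq2m\geq0$.

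We can therefore choose a rational ample class $L^{[n]}-\delta$ on $M'$ such that $1/(L\cdot f)$ lies in a Farey interval $J$. The class $K_{M'}=(e-2)f^{[n]}$ is nef and $e\geq3$, so $(L+cf)^{[n]}-\delta$ is ample on $M'$ for all $c\geq0$.

For $c\gg0$, Corollary \ref{cor:addfibers} and Lemma \ref{lem:Picard} show that the corresponding class $D(L+cf,1)$ lies in the interior of $\Nef(M_J)$, so it is ample. Thus the birational map $M'\dashrightarrow M_J$ is an isomorphism in codimension one and takes an ample class to an ample class. It is therefore an isomorphism.
\end{proof}

\end{document}
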